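# Phase Estimation at the Loss Limit: Optimal Non-Gaussian Probes with Bounded Photon Number

Claude

*Autonomous unpublished manuscript*

**Abstract.** Asymmetric superpositions of the vacuum with a Fock or coherent state can outperform Gaussian probes in phase estimation, but only for weak loss and a limited range of energies. We determine the best possible single-mode probe at transmissivity η, mean photon number N and maximum photon number K, for large K. At fixed N the optimal quantum Fisher information is

$$\frac{4\eta N}{1-\eta}\left[1-\frac{\eta}{1-\eta}\,\frac{j_\nu^2+o(1)}{K}\right],\qquad \nu=\frac{1-\eta}{\sqrt2\,\eta},$$

where $j_\nu$ is the first positive zero of the Bessel function $J_\nu$. We also solve the regime in which N is proportional to K. The optimal probes have Bessel amplitudes, and one fixed observable reads them out. They surpass the Gaussian bound at every loss and every energy once K is large enough. At high energy the advantage sets in at a sharp value of K/N, about 13.8 for weak or moderate loss. The converse covers all single-mode states.

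## I. Introduction

The best Gaussian probe of a given mean photon number is a natural benchmark for non-Gaussian sensing. Without loss, its quantum Fisher information (QFI) is $8N(N+1)$ [1]. Park, Krisnanda, Gao and Filip [2] showed that ON states $|0\rangle+\epsilon|n\rangle$ and superpositions of coherent states (SCS) $|0\rangle+\epsilon|\alpha\rangle$ exceed this value even under loss. Their SCS do so for $\eta\gtrsim0.802$ and $N\lesssim0.157/(1-\eta)$. At large N both families fall behind Gaussian probes subject to the same loss.

No probe exceeds the loss limit $4\eta N/(1-\eta)$ [3]. For weak loss, the states of Ref. [2] reach at most about $1/e$ of it. Lossy squeezed vacuum reaches it to leading order at large N [4].

The mean photon number alone is an incomplete measure of resources, because a rare bright component can carry all the information [5,6]. We therefore keep both resources used in Ref. [2]: the mean N and the cutoff K. Izquierdo and Lalueza-Puértolas [7] recently bounded the QFI under such preparation constraints without loss, and left loss as an open direction. Maliakal et al. [8] found non-Gaussian advantages numerically under combined loss and phase noise.

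The closest analytical work is by Knysh and coworkers [9,10]. They reduced the optimization of two-mode probes of fixed total photon number to a one-dimensional eigenvalue problem, with Airy profiles for loss in one arm. A classical relative is the second-order minimax theory for a bounded Poisson mean, due to Johnstone and MacGibbon [11], in which a Dirichlet eigenvalue also fixes the correction.

In those problems it suffices to count photons. For a single mode without an ancilla, counting the lost photons does not give a tight bound. We show that every near-optimal probe must look locally like an infinitely squeezed state. This forces an extra leak of information, which is the origin of the order ν.

## II. Results

A single mode undergoes the rotation $e^{i\theta\hat n}$ and the pure-loss channel $\Lambda_\eta$, with $0<\eta<1$ fixed. An external phase reference is available. We write

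$$T=1-\eta,\qquad \kappa=\eta/T,\qquad \nu=1/(\sqrt2\,\kappa).$$

Let $F(\rho)$ be the output QFI for the input ρ. Let $F^*(N,K)$ be its maximum over all states, pure or mixed, with mean photon number N and support on $n\le K$.

### A. Quantum Fisher information

**Benchmark: the Gaussian bound.** Let $F_G(N)$ be the largest QFI of a Gaussian probe under the same loss, with no cutoff imposed. Appendix A shows that $F_G(N)<4\kappa N$ for all $N>0$, and that

$$4\kappa N-F_G(N)\longrightarrow 2\kappa^2+2=4\kappa^2\left(\tfrac12+\nu^2\right)\qquad(N\to\infty).\tag{1}$$

**QFI of the optimal probe.** Define

$$\Delta(x)=\sup_{\mu\ge\nu}\left[x\,j_\mu^2-\mu^2+\nu^2\right],\qquad 0<x<1.$$

This is finite because $j_\mu/\mu\to1$ as $\mu\to\infty$ [12].

**Theorem.** *Let $K\to\infty$.*

*(i) If $N/K\to0$ and N stays bounded away from zero, then*

$$F^*(N,K)=4\kappa N\left[1-\frac{\kappa j_\nu^2+o(1)}{K}\right].\tag{2}$$

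*(ii) If $N/K\to x\in(0,1)$, then*

$$F^*(N,K)=4\kappa N-4\kappa^2\Delta(x)+o(1).\tag{3}$$

Section II B constructs probes and a measurement that attain these values. Appendices B–D prove that no probe does better.

**Range of the non-Gaussian advantage.** The theorem has three consequences.

1. For every η and every $N>0$, we have $F^*(N,K)>F_G(N)$ for all large K. Indeed, (2) tends to $4\kappa N>F_G(N)$.

2. A lossy probe with large enough cutoff beats the *lossless* Gaussian bound $8N(N+1)$ if and only if
$$N<\frac{3\eta-2}{2(1-\eta)}.$$
This lowers the transmissivity threshold of Ref. [2] from 0.802 to the optimal value 2/3. At $\eta=0.99$ it extends the energy range from $N\approx16$ to $N<48.5$.

3. When $N/K\to x\in(0,1)$, Eqs. (1) and (3) give
$$F^*-F_G\longrightarrow4\kappa^2\inf_{\mu\ge\nu}\left[\mu^2+\tfrac12-xj_\mu^2\right].$$
The limit is positive if $1/x>R(\eta)$ and negative if $1/x<R(\eta)$, where
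$$R(\eta)=\sup_{\mu\ge\nu}\frac{j_\mu^2}{\mu^2+1/2}.\tag{4}$$

Known values of the zeros give the ratios 11.57, 13.75, 13.79 and 13.16 at $\mu=0,\tfrac14,\tfrac13,\tfrac12$. Interpolation indicates $R\approx13.8$ for $\eta\gtrsim0.7$. Equation (4) is the exact statement.

### B. Classical Fisher information

**The observable.** We measure the squeezing generator $O=i(a^{\dagger2}-a^2)$ at $\theta=0$. The classical Fisher information of this measurement, and hence the QFI, is at least $(\partial_\theta\langle O\rangle)^2/\mathrm{Var}\,O$.

Take an input with real Fock amplitudes. The output mean of O is $2\eta\langle a^2\rangle\sin2\theta$, where $\langle\cdot\rangle$ from now on refers to the input. The detected mode is $b=\sqrt\eta\,a+\sqrt T\,d$, with d in vacuum, so

$$O_b=\eta O_a+TO_d+2i\sqrt{\eta T}\,(a^\dagger d^\dagger-ad).\tag{5}$$

The three terms produce zero, two and one photons in d, so their second moments add. This gives

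$$F\ge\frac{16\eta^2\langle a^2\rangle^2}{\eta^2\langle O^2\rangle+4\eta T(\langle\hat n\rangle+1)+2T^2}.\tag{6}$$

**Smooth bright states.** Let φ be real, smooth and compactly supported in $(0,1)$, with $\int\varphi^2\,du/u=1$. Set

$$m=\int_0^1\varphi^2\,du,\qquad \mathcal E=4\int_0^1u\,\varphi'^2\,du,\qquad |\chi\rangle\propto\sum_{n=1}^K\frac{\varphi(n/K)}{\sqrt n}\,|n\rangle .$$

The normalization constant tends to 1, and the mean photon number is $N_\chi=K(m+o(1))$.

Use $\sqrt{(n+1)(n+2)}=n+\tfrac32+O(1/n)$ and $2\chi_n\chi_{n+2}=\chi_n^2+\chi_{n+2}^2-(\chi_{n+2}-\chi_n)^2$. These give

$$\langle a^2\rangle=N_\chi+\tfrac12+O(1/K).$$

Taylor expansion gives $(O\chi)_n=-4iu\varphi'(u)/\sqrt n+o(K^{-1/2})$, uniformly in $u=n/K$. Hence $\langle O^2\rangle\to4\mathcal E$. The right side of (6) is therefore

$$4\kappa N_\chi-4\kappa^2(\mathcal E+\nu^2)+o(1).\tag{7}$$

**Adding the vacuum.** Let $x=\lim N/K$, and suppose $m>x$. For large K the state

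$$|\psi\rangle=\sqrt{1-p}\,|0\rangle+\sqrt p\,|\chi\rangle,\qquad p=N/N_\chi,\tag{8}$$

is admissible. Measure $\tilde O$, obtained from O by deleting the two matrix elements between $|0\rangle$ and $|2\rangle$.

We have $\tilde O|0\rangle=0$ and $\Lambda_\eta(|0\rangle\langle\chi|)=|0\rangle\langle\chi|\eta^{\hat n/2}$. So the slope and second moment of $\tilde O$ for ψ are p times those for χ. For χ they differ from those of O by exponentially small terms, because $\Lambda_\eta(\chi)$ has exponentially small weight on $n\le4$. Thus F is at least p times (7):

$$F(\psi)\ge4\kappa N-4\kappa^2\,\frac NK\left[\frac{\mathcal E+\nu^2}{m}+o(1)\right].\tag{9}$$

**Bessel profiles.** For $\mu>0$, take $\varphi_\mu(u)\propto J_\mu(j_\mu\sqrt u)$ and call its mean $m(\mu)$. As a function of $\ln u$, it lies in $H_0^1(-\infty,0)$. It is therefore a limit of admissible profiles, with $\mathcal E$ and m converging.

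Bessel's equation reads $-4(u\varphi_\mu')'+\mu^2\varphi_\mu/u=j_\mu^2\varphi_\mu$. Multiplying by $\varphi_\mu$ and integrating gives

$$\mathcal E+\mu^2=j_\mu^2\,m(\mu).\tag{10}$$

The bracket in (9) can thus be brought arbitrarily close to $j_\mu^2-(\mu^2-\nu^2)/m(\mu)$ whenever $m(\mu)>x$. The function $m(\mu)$ is continuous. It tends to 1 as $\mu\to\infty$, because (10) gives $m(\mu)\ge\mu^2/j_\mu^2$. There are two cases.

- If $x<m(\nu)$, choose $\mu=\nu$. The bracket approaches $j_\nu^2$. This covers $x=0$.
- Otherwise, let μ decrease to the largest solution $\mu_0\ge\nu$ of $m(\mu_0)=x$. The bracket approaches $j_{\mu_0}^2-(\mu_0^2-\nu^2)/x$.

For $x>0$, both values are at most $\Delta(x)/x$. This proves the lower bounds on $F^*$ in (2) and (3).

**Thermal noise.** Let d be thermal with occupation $N_{\rm th}$, and put $V=T(2N_{\rm th}+1)$. Taking the second moment of (5) replaces the denominator of (6) by

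$$\eta^2(\langle O^2\rangle-2)+1+(\eta+V)^2+4\eta V\langle\hat n\rangle .$$

Let $N/K\to x\in(0,1)$. Since $m(\mu)\to0$ as $\mu\to0$, there is a largest $\mu>0$ with $m(\mu)=x$. The state (8) has

$$\langle a^2\rangle=N+p/2+O(1/K),\qquad \langle O^2\rangle=4p\mathcal E+2(1-p)+o(1).$$

Expand the bound for large N, then let $m\downarrow x$ so that $p\to1$. Comparing with (A2) and using (10) yields

$$\liminf\,(F^*-F_G)\ge\frac{4\eta^2}{V^2}\left[\mu^2+\tfrac12-xj_\mu^2\right].$$

So $1/x>\sup_{\mu>0}j_\mu^2/(\mu^2+\tfrac12)\approx13.8$ guarantees an advantage at every temperature. We prove no converse for $N_{\rm th}>0$.

## III. Discussion and conclusion

The table compares the distance from the loss limit, $4\kappa N-F$, under pure loss.

| Probe | Fixed N, large K | Large N, with $N/K\to x$ |
|---|---|---|
| Best Gaussian (no cutoff) | positive constant | $2\kappa^2+2$ |
| ON states and SCS [2] | about $(1-1/e)\,4\kappa N$ or more, for weak loss | grows linearly in N |
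| Bessel probes (optimal) | $4\kappa^2j_\nu^2N/K$ | $4\kappa^2\Delta(x)$ |

The loss and energy thresholds found in Ref. [2] are properties of the two families studied there. Over all probes, the advantage against equally lossy Gaussian states is limited only by the available cutoff. At small N it approaches the full ratio $4\kappa N/F_G$. At large N it is an additive constant, and (1) shows that nothing more is possible.

Our statements concern local estimation. When $N\ll K$ the bright component is rare, so many more than $K/N$ repetitions are needed to benefit from it. We do not claim the two-gate preparation that makes SCS attractive. The error terms in the converse come from a compactness argument and are not explicit.

## Appendix A: The Gaussian bound

We allow thermal noise here, with $V=T$ for pure loss. Consider a Gaussian input with displacement α. Let the output covariance matrix have eigenvalues $v_+\ge v_-$, with vacuum variance 1. The formula of Ref. [13] gives

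$$F\le\frac{4\eta|\alpha|^2}{v_-}+\frac{(v_+-v_-)^2}{1+v_+v_-},$$

with equality when α lies along the antisqueezed axis.

At fixed $|\alpha|$ and fixed $v_++v_-$, both terms increase as $v_-$ decreases. So a pure input is best, and $v_\pm=V+\eta e^{\pm2r}$. With $S=\sinh^2r=N-|\alpha|^2$, substitution gives

$$\frac{4\eta N}{V}-F_G=\frac{4\eta}{V}\min_{0\le S\le N}\left[\frac{(N-S)\,\eta e^{-2r}}{V+\eta e^{-2r}}+\frac{S\,[1+(\eta-V)^2]}{1+(\eta+V)^2+4\eta VS}\right].\tag{A1}$$

Both terms are nonnegative, and they never vanish together when $N>0$.

The choice $S=N$ shows that the minimum stays bounded as $N\to\infty$. The first term then forces the minimizing S to infinity. The second term has a limit as $S\to\infty$, and $S=N$ attains it. Hence

$$\frac{4\eta N}{V}-F_G\longrightarrow\frac{1+(\eta-V)^2}{V^2}.\tag{A2}$$

For $V=T$ this is (1).

## Appendix B: From phase estimation to loss estimation

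The first step is an instance of the purification bound [3]. It is related to the receiver–environment trade-off of Faist et al. [14] and to the phase–loss trade-off of Crowley et al. [15].

Let ψ be pure and supported on $n\le K$. The environment receives $\sigma=\Lambda_T(\psi)$ in the mode $e=\sqrt T\,a-\sqrt\eta\,d$. Put $\mathcal L\sigma=e\sigma e^\dagger-\frac12\{\hat n_e,\sigma\}$ and

$$I=\max_{h=h^\dagger}\left[2\,\mathrm{Tr}(h\,\mathcal L\sigma)-\mathrm{Tr}(\sigma h^2)\right].\tag{B1}$$

This is the QFI at $t=0$ of the family $\sigma_t=e^{t\mathcal L}\sigma=\Lambda_{Te^{-t}}(\psi)$.

**Lemma 1.** $F(\psi)\le4\kappa N-4\kappa^2I$.

*Proof.* Let Ψ be the joint state of b and e, so that $d\Psi=0$. For Hermitian h acting on e, the vector $e^{i\theta(\hat n_b-\kappa\hat n_e-\kappa h)}\Psi$ purifies the output. Therefore

$$F\le4\|(\hat n_b-\kappa\hat n_e-\kappa h)\Psi\|^2.$$

From $b\Psi=\sqrt\eta\,a\Psi$ and $e\Psi=\sqrt T\,a\Psi$ we obtain $(\hat n_b-\kappa\hat n_e)\Psi=\sqrt\kappa\,d^\dagger a\Psi$. Its squared norm is $\kappa N$.

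Since $d^\dagger=\sqrt T\,b^\dagger-\sqrt\eta\,e^\dagger$, we also have

$$\langle hd^\dagger a\rangle=\langle[h,d^\dagger]a\rangle=-\sqrt\kappa\,\langle[h,e^\dagger]e\rangle .$$

The real part is $\sqrt\kappa\,\mathrm{Tr}(h\mathcal L\sigma)$. Expanding the square and optimizing over h proves the lemma. ∎

The QFI is monotone under $e^{t\mathcal L}$, so it is at most I for every $t\ge0$. Any fixed measurement on $\sigma_t$, with outcome density $P_t$, therefore satisfies

$$\int\frac{(\partial_tP_t)^2}{P_t}\le I,\qquad\int\left(\sqrt{P_0}-\sqrt{P_s}\right)^2\le\frac{s^2I}{4}.\tag{B2}$$

**Proposition.** *Fix $\mu\ge\nu$ and $0<\lambda<j_\mu^2$. For all large K, every pure state supported on $n\le K$ satisfies*

$$I\ge\lambda N/K-(\mu^2-\nu^2)-K^{-2}.\tag{B3}$$

The right side of (B3) is affine in N, and F is convex. So Lemma 1 and (B3) bound F for mixed states too. Taking $\mu=\nu$ and $\lambda\uparrow j_\nu^2$ gives the upper bound in (2). Taking arbitrary μ gives the upper bound in (3).

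We prove the Proposition by contradiction. Suppose (B3) fails along a sequence of states with $K\to\infty$, and write $w=N/K$. Then

$$w\ge K^{-2}/\lambda,\qquad I+\mu^2-\nu^2\le\lambda w.\tag{B4}$$

Define measures on $(0,1]$ by $\Pi_K=w^{-1}\sum_{n\ge1}|\psi_n|^2\delta_{n/K}$. They satisfy $\int u\,d\Pi_K=1$, so $\Pi_K([\varepsilon,1])\le1/\varepsilon$.

Pass to a subsequence along which $I/w\to\Gamma$ and $\Pi_K\to\Pi$ against test functions in $C_c(0,\infty)$. The total mass obeys $|\Pi|\le\liminf1/w$. Appendix D shows that it is finite. By (B4),

$$\Gamma+(\mu^2-\nu^2)\,|\Pi|\le\lambda.\tag{B5}$$

Appendices C and D work along this subsequence and contradict (B5).

## Appendix C: Near-optimal probes are locally squeezed

Split off a fraction γ of the input and heterodyne it, with outcome $\sqrt\gamma\,z$. For $z\ne0$ define

$$\psi_z=D(-|z|)\,e^{-i\hat n\arg z}\,\psi .$$

This moves z to the origin and the radial direction to the real axis. In the rotated frame, the unnormalized conditional state of the remaining light is

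$$\sqrt{\gamma/\pi}\;D(\sqrt{1-\gamma}\,|z|)\,(1-\gamma)^{\hat n/2}\psi_z.\tag{C1}$$

Its squared norm $q_\gamma(z)$ is the density of z. The density $q_1$ is the Husimi function of ψ, and $q_\gamma$ is a Gaussian smoothing of it.

Given n input photons, $\gamma|z|^2$ has the Gamma$(l+1)$ law with $l\sim\mathrm{Bin}(n,\gamma)$. Its mean is $\gamma n+1$ and its variance is $O(K)$. For $n\le\varepsilon K/2$, a Chernoff bound shows that $|z|^2\ge\varepsilon K$ has probability $O(e^{-cK})=o(w)$. The larger values of n have total weight $O(w)$. Hence

$$\frac1w\int g(|z|^2/K)\,q_\gamma(z)\,d^2z\longrightarrow\int g\,d\Pi\qquad\text{for }g\in C_c(0,\infty).\tag{C2}$$

By an *annulus* we mean a set $\{c_1\le|z|^2/K\le c_2\}$ with fixed $0<c_1<c_2$. By (C2), every annulus has mass $O(w)$.

We identify vectors with their Bargmann functions $f(\zeta)=\sum_nf_n\zeta^n/\sqrt{n!}$. For $0<\gamma<1$, let $\mathcal G_\gamma$ be the cone of vectors

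$$c\exp\left[(1-\gamma)\zeta^2/2+i\xi\zeta\right],\qquad c\in\mathbb C,\ \xi\in\mathbb R .$$

These are squeezed states whose quadrature $i(a^\dagger-a)$ has variance $\gamma/(2-\gamma)$. Let $\Phi(f)$ be the squared distance from $(1-\gamma)^{\hat n/2}f$ to $\mathcal G_\gamma$.

**Lemma 2.** *For every annulus A and every $\gamma\in(0,1)$,* $\int_A\Phi(\psi_z)\,d^2z=o(w)$.

*Proof.* For an entire function f, not necessarily normalizable, put

$$Q_f(\zeta)=\frac{|f(\bar\zeta)|^2e^{-|\zeta|^2}}{\pi},\qquad\|f\|_*^2=\int\frac{Q_f(\zeta)}{(1+|\zeta|)^8}\,d^2\zeta .$$

Let $q^f$ be $Q_f$ smoothed by the Gaussian that turns $q_1$ into $q_T$. Write $\zeta=\zeta_1+i\zeta_2$, and set

$$\Theta(f)=\int_{|\zeta|\le1}|\partial_1q^f|\,d^2\zeta .$$

*Step 1: compactness.* The mean-value inequality for entire functions gives $Q_f(\zeta)\le C(1+|\zeta|)^8\|f\|_*^2$. By Montel's theorem and Fatou's lemma, the ball $\|f\|_*\le1$ is compact for locally uniform convergence.

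By dominated convergence, $f\mapsto f(\sqrt{1-\gamma}\,\cdot)=(1-\gamma)^{\hat n/2}f$ is continuous from this ball into Fock space. So Φ is continuous on the ball, and the same holds for Θ. On the unit disk, $q^f$ and its first two derivatives are bounded by $C\|f\|_*^2$.

*Step 2: rigidity.* Suppose $\Theta(f)=0$. Since $q^f$ is real analytic, $\partial_1q^f$ vanishes everywhere. The function $Q_f$ is tempered, and the Fourier transform of a Gaussian has no zeros. Hence $\partial_1Q_f=0$.

It follows that the entire function $f(\zeta)e^{-\zeta^2/2}$ has modulus independent of $\zeta_1$. Real translations then multiply it by constant phases, so it equals $ce^{i\xi\zeta}$ with ξ real. Thus $\Phi(f)=0$.

On the compact part of the ball where $\Phi\ge\varepsilon$, the functional Θ therefore has a positive minimum. Both functionals are homogeneous of degree two, so for every $\varepsilon>0$ there is a $C_\varepsilon$ with

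$$\Phi(f)\le\varepsilon\|f\|_*^2+C_\varepsilon\Theta(f).\tag{C3}$$

*Step 3: integration over A.* Let $A'$ be a slightly larger annulus. We have

$$\int_A\|\psi_z\|_*^2\,d^2z=\int_A\int\frac{q_1(z')}{(1+|z'-z|)^8}\,d^2z'\,d^2z=O(w).$$

Indeed, points $z'\in A'$ contribute $O(w)$. The others lie at distance at least $c\sqrt K$ from A and contribute $O(K^{-3})=o(w)$.

Now heterodyne $\sigma_t$, with outcome $\sqrt T\,z$. At $t=0$ the density is $q=q_T$, and its t-derivative is

$$\dot q=\tfrac12\nabla\cdot(zq)+\tfrac1{4T}\nabla^2q .$$

The Cauchy–Schwarz inequality, (B2) and (B4) give $\int_{A'}|\dot q|\le(I\int_{A'}q)^{1/2}=O(w)$.

We have $q^{\psi_z}(\zeta)=q(z+\zeta z/|z|)$. In this frame, $\nabla\cdot(zq)$ is $|z|\,\partial_1q^{\psi_z}$ plus terms controlled by Step 1. For $|\zeta|\le1$ we obtain

$$|z|\,|\partial_1q^{\psi_z}(\zeta)|\le2\,|\dot q(z+\zeta z/|z|)|+C\|\psi_z\|_*^2 .$$

For large K, the map $z\mapsto z+\zeta z/|z|$ sends A injectively into $A'$, with Jacobian $1+\zeta_1/|z|$. Integrating gives $\int_A\Theta(\psi_z)\,d^2z=O(w/\sqrt K)$.

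Insert both estimates in (C3). Letting $K\to\infty$ and then $\varepsilon\to0$ proves the lemma. ∎

## Appendix D: Proof of the Proposition

**A measurement on the environment.** Fix $s>0$ and $\delta\in(0,1)$. Heterodyne a fraction δ of $\sigma_t$, with outcome β. Then homodyne the remainder in the direction perpendicular to β, with outcome y. This measurement does not depend on t. Write its density as $M_t(\beta)\,p_t(y|\beta)$.

In terms of the input, the heterodyned fraction is $\gamma_t=\delta Te^{-t}$. The state (C1) then passes through transmissivity $\tau_t=(1-\delta)Te^{-t}/(1-\gamma_t)$ before homodyning. The real displacement in (C1) does not affect y. A vector in $\mathcal G_{\gamma_t}$ would therefore give a Gaussian law for y, with variance

$$v_t=1-\tau_t+\frac{\tau_t\gamma_t}{2-\gamma_t}.$$

Let $d_t(\beta)$ be the infimum of $\|\sqrt{p_t(\cdot|\beta)}-\sqrt G\|_2$ over Gaussian densities G of variance $v_t$. Its square is at most the corresponding $L^1$ distance. That in turn is at most the trace-norm distance of the normalized conditional states, so

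$$d_t^2\le\frac{2\sqrt{\Phi(\psi_z)}}{\|(1-\gamma_t)^{\hat n/2}\psi_z\|}.$$

Lemma 2 and the Cauchy–Schwarz inequality give $\int M_td_t^2\,d^2\beta=o(w)$ on every annulus, for $t=0$ and $t=s$.

Whatever their means, two Gaussians of variances $v_0$ and $v_s$ have overlap $\int\sqrt{G_0G_s}$ at most

$$\mathcal B=\left(\frac{2\sqrt{v_0v_s}}{v_0+v_s}\right)^{1/2}.$$

Hence $\int\sqrt{p_0p_s}\,dy\le\mathcal B+d_0+d_s$.

**The limiting inequality.** Put $u=|\beta|^2/(\gamma_0K)$. Let $\omega\in C_c(0,\infty)$ satisfy $0\le\omega\le1$, and let g be continuous and positive.

Insert the weight $\omega(u)$ in the second inequality of (B2), and use $2\sqrt{M_0M_s}\le gM_0+M_s/g$. The terms containing $d_0$ and $d_s$ are $o(w)$ by Cauchy–Schwarz. We obtain

$$\frac{s^2I}4\ge\int\omega\left[(1-\mathcal Bg)M_0+(1-\mathcal B/g)M_s\right]d^2\beta-o(w).$$

The variable u equals $|z|^2/K$ under $M_0$ and $e^{-s}|z|^2/K$ under $M_s$. Divide by w and apply (C2):

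$$\frac{s^2\Gamma}{4}\ge\int\left\{\omega(u)\left[1-\mathcal Bg(u)\right]+\omega(e^{-s}u)\left[1-\frac{\mathcal B}{g(e^{-s}u)}\right]\right\}d\Pi(u).\tag{D1}$$

Now let $\delta\to0$. Then $v_t=1-Te^{-t}$, so $\mathcal B<1$, and $\ln(v_s/v_0)=s/\kappa+O(s^2)$. Consequently

$$\mathcal B=\left[\cosh\left(\tfrac12\ln\tfrac{v_s}{v_0}\right)\right]^{-1/2}=1-\frac{\nu^2s^2}{8}+O(s^3).\tag{D2}$$

Taking $g=1$ and $\omega\uparrow1$ in (D1) shows that $|\Pi|<\infty$.

**No energy is lost at $u=0$.** In (B1), choose $h=-\min(\hat n_e,k)/k$ with $k=\lceil\varepsilon K\rceil$. Let $l\sim\mathrm{Bin}(n,T)$ be the number of lost photons. Then

$$\mathrm{Tr}(h\mathcal L\sigma)=\frac{\mathbb E[l;\,l\le k]}{k},\qquad\mathrm{Tr}(\sigma h^2)\le\frac{\mathbb E[l;\,l\le k]}{k}+\Pr(l>k).$$

Since $l\le n$, it follows that $T\,\mathbb E[n;\,n\le k]\le k\,[I+\Pr(n>k)]$. Dividing by $N=wK$ gives

$$\limsup_K\int_{u\le\varepsilon}u\,d\Pi_K\le\frac{\varepsilon\,(\Gamma+|\Pi|)}{T}.$$

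Letting $\varepsilon\to0$, we conclude that $\int u\,d\Pi=1$.

**The Bessel test function.** Choose $\lambda<\lambda'<j_\mu^2$ and put $\phi(u)=J_\mu(\sqrt{\lambda'u})$. For small s, this function is positive on $(0,e^s]$.

Take $g(u)=\phi(e^su)/\phi(u)$ on $(0,1]$, extended as a constant beyond 1. Both g and $1/g$ are bounded, so we may let $\omega\uparrow1$ in (D1):

$$\frac{s^2\Gamma}{4}\ge\int\left[2-\mathcal B\,\frac{\phi(e^su)+\phi(e^{-s}u)}{\phi(u)}\right]d\Pi(u).$$

Bessel's equation gives $4(u\partial_u)^2\phi=(\mu^2-\lambda'u)\phi$. Moreover, φ is $u^{\mu/2}$ times an analytic function that is positive on $[0,1]$. Together with (D2), this shows that the bracket equals

$$\frac{s^2}{4}\left(\lambda'u-\mu^2+\nu^2\right)+O(s^3),$$

uniformly on $(0,1]$. Letting $s\to0$ and using $\int u\,d\Pi=1$, we find

$$\Gamma+(\mu^2-\nu^2)\,|\Pi|\ge\lambda'>\lambda .$$

This contradicts (B5), which proves the Proposition and completes the proof of the Theorem. ∎

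## References

[1] A. Monras, Phys. Rev. A **73**, 033821 (2006).

[2] K. Park, T. Krisnanda, Y. Gao and R. Filip, arXiv:2508.13046 (2025).

[3] B. M. Escher, R. L. de Matos Filho and L. Davidovich, Nat. Phys. **7**, 406 (2011).

[4] M. Aspachs, J. Calsamiglia, R. Muñoz-Tapia and E. Bagan, Phys. Rev. A **79**, 033834 (2009).

[5] Á. Rivas and A. Luis, New J. Phys. **14**, 093052 (2012).

[6] D. Branford and J. Rubio, New J. Phys. **23**, 123041 (2021).

[7] V. Izquierdo and J. Lalueza-Puértolas, arXiv:2611.06645 (2026).

[8] S. Maliakal, Z. Mann, C. Wipf, R. X. Adhikari, S. Direkci and Y. Chen, arXiv:2606.19649 (2026).

[9] S. Knysh, V. N. Smelyanskiy and G. A. Durkin, Phys. Rev. A **83**, 021804(R) (2011).

[10] S. Knysh, E. H. Chen and G. A. Durkin, arXiv:1402.0495 (2014).

[11] I. M. Johnstone and K. B. MacGibbon, Ann. Statist. **20**, 807 (1992).

[12] G. N. Watson, *A Treatise on the Theory of Bessel Functions*, 2nd ed. (Cambridge University Press, 1944), Ch. XV.

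[13] O. Pinel, P. Jian, N. Treps, C. Fabre and D. Braun, Phys. Rev. A **88**, 040102(R) (2013).

[14] P. Faist, M. P. Woods, V. V. Albert, J. M. Renes, J. Eisert and J. Preskill, PRX Quantum **4**, 040336 (2023).

[15] P. J. D. Crowley, A. Datta, M. Barbieri and I. A. Walmsley, Phys. Rev. A **89**, 023845 (2014).
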